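\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathscr{C}}

\begin{document}
\parindent0em
\parskip.1cm

\title{A short proof of invariance under flow category moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lobb, Orson and Sch\"utz proved that handle slides and the extended Whitney trick preserve the stable homotopy type of a framed flow category. We give a short proof that treats both moves in the same way. A move is a formula for the new Pontryagin--Thom maps in terms of the old ones. This formula still makes sense one degree below the bottom of the category, and there it is a homology equivalence from the new CW complex to the old one.
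\end{abstract}

\maketitle

\section{Introduction}

A framed flow category $\C$ records a graded set of critical points together with framed spaces of trajectories between them. Cohen, Jones and Segal \cite{CJS} turned such data into a CW complex, and so into a stable homotopy type $\X(\C)$. The Lipshitz--Sarkar refinement of Khovanov homology \cite{LS} is obtained in this way.

Lobb, Orson and Sch\"utz \cite{LOS} introduced two operations on framed flow categories, the \emph{handle slide} and the \emph{extended Whitney trick}. Their main result is that neither changes $\X(\C)$. It underlies the classification in \cite{LOS2} and Sano's Bar-Natan homotopy type \cite{Sano}. We reprove it here as Theorems \ref{thm:slide} and \ref{thm:whitney}.

The original arguments for the two moves are unrelated. For the slide, an intermediate flow category is constructed and framed, and the handle cancellation theorem of Jones, Lobb and Sch\"utz \cite{JLS} is applied to it twice. For the Whitney trick, a one-parameter family of CW complexes is assembled by pushing moduli spaces out of corners of codimension one, two and three. Today one could also appeal to the theory of flow bimodules \cite{AB,ADP}, but one would need both that theory and a framed bimodule for each move.

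We use none of this. The moduli spaces of $\C$ give collapse maps from each degree to each lower degree, and these obey one associativity rule. The characteristic maps of the cells obey the same rule, so the CW complex behaves like an extra degree at the bottom of $\C$. Each move is a formula for new collapse maps. Evaluated in the extra degree, the formula is a map from the new complex to the old one. On cellular chains this map is an elementary matrix or the identity, and Whitehead's theorem finishes the proof.

The moves are those of \cite{LOS}. We construct them from scratch, and we define the slide by the explicit description that \cite{LOS} derives for it; Subsection \ref{subsec:compare} discusses this convention. The description of the CW complex by collapse maps goes back to \cite{CJS}. Mapping out of the complex by treating the target as a bottom object, and then comparing filtration quotients, is also a known device. C\^ot\'e and Kartal \cite{CK} and Bonciocat \cite{Bon} use versions of it to recover a manifold from its Morse--Bott flow category. What we add is the observation that, for these moves, the formula that defines the move already is the required map.

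\subsection{Plan of the paper}
Section \ref{sec:ffc} fixes notation and proves the one lemma that we need. Section \ref{sec:slide} treats handle slides and Section \ref{sec:whitney} the extended Whitney trick. For completeness, Section \ref{sec:smith} recovers the normal form theorem of \cite{LOS}. Numbered references to \cite{LOS,LOS2} follow the arXiv versions.

\section{Framed flow categories}\label{sec:ffc}

After a shift, all gradings lie in $\{0,\dots,n\}$; some degrees may be unoccupied. Fix positive integers $d_0,\dots,d_{n-1}$ and put $d_{-1}=0$. Write $\R_+=[0,\infty)$, and for $-1\le k<l\le n$ set
\[
\E[k:l]=\R^{d_k}\times\R_+\times\R^{d_{k+1}}\times\dots\times\R_+\times\R^{d_{l-1}}.
\]
The $\R_+$--coordinate in front of $\R^{d_m}$ is called $t_m$. It splits $\E[k:l]$ as $\E[k:m]\times\R_+\times\E[m:l]$, and $\{t_m=0\}$ is a \emph{face}.

Let $I=[-\epsilon,\epsilon]$. A \emph{framed submanifold} of $\E[k:l]$ is a compact neat submanifold with corners $M$, of dimension $l-k-1$, together with a \emph{tube}
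\[
\varphi\colon M\times I^{d_k+\dots+d_{l-1}}\hookrightarrow\E[k:l].
\]
Neat means that $\partial M$ is the part of $M$ in the faces, and that $M$ meets the faces and their intersections perpendicularly. The tube extends the inclusion, and $\varphi(p,\tau)$ lies in a given face exactly when $p$ does. Products carry product tubes.

\begin{definition}
A \emph{framed flow category} $\C$ is a finite graded set of objects with a framed submanifold $\M(a,b)\subset\E[\,|b|:|a|\,]$ whenever $|a|>|b|$. Tubes that lie in the same $\E[k:l]$ are disjoint, and for $|b|<m<|a|$ we have, tubes included,
\begin{equation}\label{eq:face}
\M(a,b)\cap\{t_m=0\}=\coprod_{|c|=m}\M(c,b)\times\{0\}\times\M(a,c).
\end{equation}
\end{definition}

This is the embedded form of the definition in \cite{LS,LOS}; composition is the inclusion given by \eqref{eq:face}. To \emph{stabilise} is to add a coordinate to some $\R^{d_m}$, placing the moduli spaces at $0$ and multiplying their tubes by $I$. The immersed categories allowed in \cite{LOS} become embedded after stabilisation and perturbation.

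We write $\infty$ for every basepoint and $E^+$ for the one-point compactification of $E$. For $0\le l\le n$ let
\[
Z_l=\bigvee_{|a|=l}I^{d_l+\dots+d_{n-1}}/\partial,
\]
with points written $(a,\sigma)$. For $0\le k<l$, collapsing onto the tubes gives a map $\E[k:l]^+\wedge Z_l\to Z_k$, which we write as an \emph{action}:
\[
e\cdot(a,\sigma)=\begin{cases}(b,\tau,\sigma)&\text{if $e=\varphi_{a,b}(p,\tau)$ for some $p\in\M(a,b)$ with $|b|=k$,}\\ \infty&\text{otherwise.}\end{cases}
\]
By \eqref{eq:face}, for $e\in\E[k:m]$ and $e'\in\E[m:l]$ we have
\begin{equation}\label{eq:rule}
(e,0,e')\cdot z=e\cdot(e'\cdot z).
\end{equation}

The \emph{realisation} $X=|\C|$ is the quotient of $\bigvee_l\E[-1:l]^+\wedge Z_l$ by the relations
\begin{equation}\label{eq:glue}
[(e,0,e'),z]=[e,e'\cdot z].
\end{equation}
This is the complex of \cite[Definition 3.23]{LS}, with the cells compactified at infinity instead of cut off at a large radius. Let $X_l$ be the image of the summands of index at most $l$, and put $D=d_0+\dots+d_{n-1}$. Then $X_l/X_{l-1}$ is a wedge of $(D+l)$--spheres, one for each object of degree $l$. By definition $\X(\C)=\Sigma^{-D}\Sigma^\infty X$. Up to homotopy equivalence it does not depend on the range of degrees chosen, and is unchanged by stabilisation and by isotopy of the framed embedding \cite[Lemmas 3.25, 3.26]{LS}.

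If we set $Z_{-1}=X$ and $e\cdot z=[e,z]$, then \eqref{eq:glue} is the case $k=-1$ of \eqref{eq:rule}. Conversely, any way of extending an action to degree $-1$ gives a map out of the realisation.

\begin{lemma}\label{lem:main}
Let $\C'$ be a framed flow category with spaces $Z'_l$, action $\star$ and realisation $X'$. Let $Y$ be a based CW complex with subcomplexes $\{\infty\}=Y_{-1}\subset Y_0\subset\dots\subset Y_n=Y$. Suppose that $\star$ is extended to $k=-1$ by maps $\E[-1:l]^+\wedge Z'_l\to Y_l$ so that \eqref{eq:rule} still holds. Then
\[
\Phi\colon X'\to Y,\qquad \Phi[e,z]=e\star z,
\]
is well defined. If each induced map $X'_l/X'_{l-1}\to Y_l/Y_{l-1}$ is a homology isomorphism, then $\Phi$ is a stable homotopy equivalence.
\end{lemma}

\begin{proof}
Rule \eqref{eq:rule} says that $\Phi$ respects the relations \eqref{eq:glue}. By the five lemma and induction on $l$, it is a homology isomorphism. So $\Sigma^2\Phi$ is a homotopy equivalence by Whitehead's theorem.
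\end{proof}

\section{Handle slides in framed flow categories}\label{sec:slide}

Let $x\ne y$ be objects of $\C$ of the same degree $i$. We may assume $0<i<n$. Sliding $x$ over $y$ realises the change of basis that replaces $x$ by $x\pm y$.

\begin{theorem}[{\cite[Theorem 3.1]{LOS}}]\label{thm:slide}
For either sign, a framed flow category $\C_S$ obtained from $\C$ by a handle slide satisfies $\X(\C_S)\simeq\X(\C)$.
\end{theorem}

\subsection{The slide}
Stabilise $\C$ twice, adding a last coordinate $\xi$ to $\R^{d_{i-1}}$ and a first coordinate $\zeta$ to $\R^{d_i}$. We mark the enlarged spaces with a prime. Thus for $k<i<l$,
\begin{gather*}
\E'[k:i]=\E[k:i]\times\R,\qquad \E'[i:l]=\R\times\E[i:l],\\
\E'[k:l]=\E[k:i]\times(\R\times\R_+\times\R)\times\E[i:l].
\end{gather*}
The stabilised tubes lie in the region where $\xi,\zeta\in I$, so there is room beside them. Let $P$ and $Q$ be the point $3\epsilon\in\R$ with the two opposite tubes
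\[
P(s)=3\epsilon\pm s,\qquad Q(s)=3\epsilon\mp s\qquad(s\in I).
\]
The framed points $P\times\{0\}$ and $\{0\}\times Q$ of the $(\xi,\zeta)$--plane have opposite signs. Hence they bound a neat framed arc $J$ in $\R\times\R_+\times\R$. Choose any such arc whose tube $J(\theta,s,s')$, with $\theta\in[0,1]$ and $s,s'\in I$, misses $I\times\R_+\times I$. At its ends,
\begin{equation}\label{eq:ends}
J(0,s,s')=(P(s),0,s'),\qquad J(1,s,s')=(s,0,Q(s')).
\end{equation}

\begin{definition}\label{def:slide}
The \emph{$(\pm)$--slide of $x$ over $y$} is the category $\C_S$ obtained from the stabilisation of $\C$ by adding, for all objects with $|b|<i<|a|$, the components
\begin{align*}
\M(y,b)\times P&\quad\text{to }\M(x,b),\\
Q\times\M(a,x)&\quad\text{to }\M(a,y),\\
\M(y,b)\times J\times\M(a,x)&\quad\text{to }\M(a,b).
\end{align*}
\end{definition}

The new tubes are disjoint from each other and from the old ones. For $m\ne i$, condition \eqref{eq:face} is inherited from the factors $\M(y,b)$ and $\M(a,x)$. For $m=i$, its right-hand side gains two terms, one from $c=x$ and one from $c=y$. By \eqref{eq:ends} these are the two ends of $\M(y,b)\times J\times\M(a,x)$. So $\C_S$ is a framed flow category.

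\begin{proof}[Proof of Theorem \ref{thm:slide}]
Let $S$ be the circle $\R/\{|s|\ge\epsilon\}$, and put $Y=S\wedge S\wedge X$ and $Y_l=S\wedge S\wedge X_l$. Write $\cdot$ for the action of the stabilised category. Each of $\xi$ and $\zeta$ occurs exactly once among the coordinates of a point $(e,z)\in\E'[-1:l]\times Z'_l$. Delete them to get $(e_0,z_0)$, and set
\[
e\cdot z=(\xi,\zeta,[e_0,z_0])\in Y_l.
\]
This extends $\cdot$ to $k=-1$, and \eqref{eq:rule} still holds. For every $k\ge-1$ we have $e\cdot z=\infty$ whenever $e$ has a coordinate $\xi$ or $\zeta$ outside $(-\epsilon,\epsilon)$.

Define $\beta\colon Z'_i\to Z'_i$ by $\beta(x,\sigma)=(y,\sigma)$, sending all other summands to $\infty$. As $x\ne y$, the map $\beta\circ\beta$ is constant. For $-1\le k<i<l$, $e\in\E[k:i]$ and $e'\in\E[i:l]$, put
\begin{align}
(e,P(s))\star z&=(e,s)\cdot\beta(z),\label{eq:a}\\
(Q(s'),e')\star z&=\beta\big((s',e')\cdot z\big),\label{eq:b}\\
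(e,J(\theta,s,s'),e')\star z&=(e,s)\cdot\beta\big((s',e')\cdot z\big).\label{eq:c}
\end{align}
At all other points let $\star$ agree with $\cdot$. The result is continuous: on the three regions just listed the old action equals $\infty$, and so do the new formulae when $s$ or $s'$ is $\pm\epsilon$. For $k\ge0$ the three formulae are the collapses onto the three kinds of new component, so $\star$ is the action of $\C_S$.

We check \eqref{eq:rule} for $\star$ when $k=-1$. On a face $t_m=0$ with $m\ne i$, the splitting takes place inside $e$ or $e'$, and the rule follows from the rule for $\cdot$. On the face $t_i=0$ we must show that
\[
(e,\xi,0,\zeta,e')\star z=(e,\xi)\star\big((\zeta,e')\star z\big).
\]
For $\xi,\zeta\in I$ this is the old rule. For $(\xi,\zeta)=(P(s),s')$ or $(s,Q(s'))$, both sides equal the right-hand side of \eqref{eq:c}, by \eqref{eq:ends}. Everywhere else both sides are $\infty$; at $(P(s),Q(s'))$ this is because $\beta\circ\beta$ is constant.

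We therefore have a map $\Phi\colon|\C_S|\to Y$. Formula \eqref{eq:c} takes values in $Y_i\subset Y_{l-1}$, so it does not affect the filtration quotients. On these quotients the old action maps the sphere of each object to the sphere of the same object with degree one. Formula \eqref{eq:a} also maps the sphere of $x$ over the sphere of $y$, with degree $\pm1$. So on their homology $\Phi$ sends $x$ to $x\pm y$ and fixes every other generator. By Lemma \ref{lem:main}, $|\C_S|$ is stably equivalent to $\Sigma^2X$. Since $D$ has increased by $2$, this is the theorem.
\end{proof}

\subsection{Conventions for the framing}\label{subsec:compare}
In \cite{LOS} the slide is introduced indirectly. A cancelling pair is adjoined whose upper object $f$ has $\M(f,b)=(\M(x,b)\sqcup\M(y,b))\times[0,1]$, each half being framed as a product with a framed arc. Then $f$ is cancelled against $x$, which glues $\M(f,b)\times\M(a,x)$ to $\M(a,b)$. One half of this is a collar, and the other is our $\M(y,b)\times J\times\M(a,x)$. The resulting moduli spaces and signs, listed in \cite[Lemma 3.7]{LOS} and the diagram after it, are those of Definition \ref{def:slide}. Like \cite[Definition 3.3]{LOS2}, we take this explicit form as the definition and do not retrace the cancellation.

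The choices left open by this description do no harm. Reversing a framing in an old coordinate, instead of in $\xi$ or $\zeta$, differs from our convention by a rotation of the two coordinates. The arc is given one particular framing in \cite{LOS}, and we have proved the theorem for all of them.

Nor do other identifications of the ambient spaces give anything new. Suppose that the framings of the new components are multiplied by functions from $\E[k:i]$, $\E[i:l]$ and $\E[k:i]\times[0,1]\times\E[i:l]$ to invertible matrices, compatible on the faces as in \eqref{eq:face}. The boundary values of each function are fixed by the functions for shorter ranges of degrees. A domain with an $\R_+$--factor deformation retracts onto its boundary, so the extension to its interior is unique up to homotopy. By induction, the whole system is determined up to homotopy by the three functions with $k=i-1$ and $l=i+1$. These amount to the signs of $P$ and $Q$ and the framing of $J$.

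\section{The extended Whitney trick in framed flow categories}\label{sec:whitney}

Now let $|x|=i>j=|y|$ and $M=\M(x,y)$. The extended Whitney trick replaces $M$ by any $M'$ that is framed cobordant to it rel.\ boundary.

\begin{theorem}[{\cite[Theorem 4.1]{LOS}}]\label{thm:whitney}
A framed flow category $\C_W$ obtained from $\C$ by an extended Whitney trick satisfies $\X(\C_W)\simeq\X(\C)$.
\end{theorem}

\subsection{Cobordisms and collars}
The input is a compact neat submanifold $W\subset\E[j:i]\times[0,1]$ with a tube. Call the last coordinate $r$. Tubes included, $W$ agrees with $M'\times[0,1]$ near $r=0$, and with $M\times[0,1]$ both near $r=1$ and over the faces of $\E[j:i]$.

We make two normalisations. First, stabilise, put $W$ in general position and shrink $\epsilon$. Then the tube of $W$ misses the tube of $\M(a,b)\times[0,1]$ for every other pair $(a,b)$ of degrees $(i,j)$. This makes $\C_W$ embedded rather than immersed.

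Second, we assume that $\C$ is \emph{collared} in degrees $i$ and $j$: for $m\in\{i,j\}$, equation \eqref{eq:face} holds with $\{t_m\le2\}$ and $[0,2]$ in place of $\{t_m=0\}$ and $\{0\}$. A product form near the corner is already presupposed by the construction in \cite[Lemma 4.4]{LOS}, and collaring is achieved by an isotopy that leaves $M$ alone. Indeed, let $\mu\colon\R_+\to\R_+$ be smooth and proper, with $\mu=0$ on $[0,2]$ and $\mu'>0$ elsewhere. Pull back the moduli spaces and their normal framings along $t_m\mapsto(1-u)t_m+u\mu(t_m)$ for $0\le u\le1$. By neatness these maps are transverse to the moduli spaces, and pulling back preserves \eqref{eq:face}.

\subsection{The trick}
For $k\le j$ and $l\ge i$, write the points of $\E[k:l]$ as
\[
e=(e_1,t_j,e_2,t_i,e_3)\quad\text{with }e_2\in\E[j:i],\qquad\text{and put}\quad r=\sqrt{t_j^2+t_i^2}.
\]
If $k=j$ then $e_1$ and $t_j$ are absent, and if $l=i$ then $t_i$ and $e_3$ are absent. An absent $t$ counts as $0$, and an absent $e_1$ or $e_3$ acts as the identity. Let
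\[
\widehat W=\{(t_j,e_2,t_i)\ :\ r\le1,\ (e_2,r)\in W\},
\]
with its tube obtained from that of $W$ in the same way. According as both, one or neither of $t_j,t_i$ is absent, $\widehat W$ is $M'$, or $W$, or $W$ swept through a quarter turn about $M'$.

Because of the collars, the part of $\M(a,b)$ where $r\le1$ is a disjoint union of products, one for each pair of objects of degrees $i$ and $j$. The piece belonging to $(x,y)$ is
\begin{equation}\label{eq:piece}
\M(y,b)\times\{(t_j,e_2,t_i):r\le1,\ e_2\in M\}\times\M(a,x).
\end{equation}
Here the factors $\M(y,y)$ and $\M(x,x)$ are to be omitted, and $\M(c,c')$ is empty if $c\ne c'$ have the same degree.

\begin{definition}
The result $\C_W$ of the \emph{extended Whitney trick} along $W$ is obtained by replacing \eqref{eq:piece} with $\M(y,b)\times\widehat W\times\M(a,x)$, for all objects with $|b|\le j$ and $|a|\ge i$.
\end{definition}

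This is \cite[Definition 4.5]{LOS} in coordinates, with the radius $\eta$ used there scaled to $1$. The new moduli spaces are smooth because $W$ is a product near $r=0$ and $r=1$. They are neat because $W$ is neat and $r$ is invariant under rotation. To check \eqref{eq:face}, note that the face $t_j=0$ or $t_i=0$ of $\widehat W$ is the version of $\widehat W$ with that coordinate absent. The faces with $j<m<i$ have not changed, and the remaining faces come from the two outer factors.

\begin{proof}[Proof of Theorem \ref{thm:whitney}]
We first extend the action of $\C$ to $k=-1$ in a way that respects the collars. Let $\lambda(t)=\min(t,\max(0,2t-2))$, which vanishes on $[0,1]$ and is the identity on $[2,\infty)$. Let $\bar e$ be the result of applying $\lambda$ to whichever of $t_i,t_j$ occur in $e$. For $k\ge0$ the collars give $\bar e\cdot z=e\cdot z$. For $k=-1$ define
\[
e\cdot z=[\bar e,z]\in X_l.
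\]
By \eqref{eq:glue}, rule \eqref{eq:rule} holds for $k=-1$. Moreover, for all $-1\le k\le j$ and $l\ge i$,
\begin{equation}\label{eq:old}
e\cdot z=e_1\cdot\big(e_2\cdot(e_3\cdot z)\big)\qquad\text{when }r\le1.
\end{equation}

Collapsing onto the tube of $W$, and onto the unchanged tubes for the other pairs of degrees $(i,j)$, gives a homotopy of maps $\E[j:i]^+\wedge Z_i\to Z_j$. Write it as $e_2\cdot_rz$ for $r\in[0,1]$. It agrees with $e_2\cdot z$ when $r=1$, and also when $e_2$ lies in a face. For $e\in\E[k:l]$ with $k\ge-1$, put
\begin{equation}\label{eq:new}
e\star z=\begin{cases}e_1\cdot\big(e_2\cdot_r(e_3\cdot z)\big)&\text{if $k\le j$, $l\ge i$ and $r\le1$,}\\ e\cdot z&\text{otherwise.}\end{cases}
\end{equation}
The two cases agree at $r=1$ by \eqref{eq:old}, so $\star$ is continuous. For $k\ge0$ it is the action of $\C_W$.

We check \eqref{eq:rule} for $\star$ when $k=-1$, on a face $t_m=0$. Nothing has changed if $l<i$, so let $l\ge i$. If $m\le j$ or $m\ge i$, one of the two factors contains $e_2$ and has the same value of $r$ as the whole point, and the other factor acts by $\cdot$. The rule then follows from the old rule, applied to $e_1$ or $e_3$ if $r\le1$ and to the whole point otherwise. If $j<m<i$, both factors act by $\cdot$. So does the whole point, by \eqref{eq:old}, because $e_2$ lies in a face.

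We therefore have a map $\Phi\colon|\C_W|\to X$. In the region $r\le1$, both \eqref{eq:old} and \eqref{eq:new} take values in $X_j\subset X_{l-1}$. So on the $l$th filtration quotient $\Phi$ is simply $[e,z]\mapsto[\bar e,z]$. The linear homotopy from $\lambda$ to the identity is proper and fixes $0$, so this map is homotopic to the identity. Lemma \ref{lem:main} completes the proof.
\end{proof}

\section{The primary Smith normal form}\label{sec:smith}

The based chain complex $C_*(\C)$ is generated by the objects, and its differential is the signed count of the $0$--dimensional moduli spaces. It is in \emph{primary Smith normal form} if it is a direct sum of based complexes $\Z$ and $\Z\xrightarrow{\,q\,}\Z$ with $q$ a prime power.

Two framed flow categories are \emph{move equivalent} if they are connected by stabilisations, isotopies, extended Whitney tricks, handle slides and handle cancellations. (In \cite{LOS} a slide counts as two cancellations.) A cancellation \cite{JLS} removes objects $x,y$ for which $\M(x,y)$ is one point, and glues $\M(x,b)\times\M(a,y)$ to $\M(a,b)$. It enters below only as an allowed move. The argument is essentially that of \cite{LOS}.

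\begin{theorem}[{\cite[Theorem 6.2]{LOS}}]\label{thm:smith}
Every framed flow category is move equivalent to one whose chain complex is in primary Smith normal form, and in which each entry of the differential is the number of points of the corresponding moduli space.
\end{theorem}

\begin{proof}
Call a sum of based complexes $\Z\xrightarrow{\pm1}\Z$ \emph{trivial}. By the Smith normal form and the Chinese remainder theorem, there is an isomorphism $C_*(\C)\oplus T\cong N\oplus T'$ with $T,T'$ trivial and $N$ in primary Smith normal form. Order all the bases. If the determinant in degree $l$ is $-1$, add $\Z\xrightarrow{1}\Z$ to $T$ and $\Z\xrightarrow{-1}\Z$ to $T'$, in degrees $l$ and $l-1$. Extending the isomorphism by $-1$ in degree $l$ and by $1$ in degree $l-1$ corrects this determinant and changes no other. So we may assume that in each degree the isomorphism is a product of elementary matrices.

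Realise $T$ by adjoining isolated cancelling pairs to $\C$. By Definition \ref{def:slide}, a slide replaces a basis element $x$ by $x\pm y$. Hence slides turn the based complex into $N\oplus T'$. Next remove pairs of oppositely framed points by Whitney tricks, until all points in each $0$--dimensional moduli space have the same sign. Every summand of $T'$ is now a pair of objects joined by one point and involved in no other $0$--dimensional moduli space. Cancelling these pairs leaves the remaining $0$--dimensional moduli spaces unchanged, and the chain complex is $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.~Abouzaid and A.~J.~Blumberg, \emph{Foundation of Floer homotopy theory I: Flow categories}, arXiv:2404.03193.

\bibitem{ADP} J.~Asplund, Y.~Deshmukh and A.~Pieloch, \emph{Spectral equivalence of nearby Lagrangians}, arXiv:2411.08841.

\bibitem{Bon} C.~M.~Bonciocat, \emph{Revisiting the Cohen--Jones--Segal construction in Morse--Bott theory}, arXiv:2409.11278.

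\bibitem{CJS} R.~L.~Cohen, J.~D.~S.~Jones and G.~B.~Segal, \emph{Floer's infinite-dimensional Morse theory and homotopy theory}, The Floer memorial volume, Progr. Math. 133, Birkh\"auser, 1995, 297--325.

\bibitem{CK} L.~C\^ot\'e and Y.~B.~Kartal, \emph{Equivariant Floer homotopy via Morse--Bott theory}, arXiv:2309.15089.

\bibitem{JLS} D.~Jones, A.~Lobb and D.~Sch\"utz, \emph{Morse moves in flow categories}, Indiana Univ. Math. J. 66 (2017), 1603--1657; arXiv:1507.03502.

\bibitem{LS} R.~Lipshitz and S.~Sarkar, \emph{A Khovanov stable homotopy type}, J. Amer. Math. Soc. 27 (2014), 983--1042; arXiv:1112.3932.

\bibitem{LOS} A.~Lobb, P.~Orson and D.~Sch\"utz, \emph{Framed cobordism and flow category moves}, Algebr. Geom. Topol. 18 (2018), 2821--2858; arXiv:1605.02003.

\bibitem{LOS2} A.~Lobb, P.~Orson and D.~Sch\"utz, \emph{A calculus for flow categories}, Adv. Math. 409 (2022), 108665; arXiv:1710.01798.

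\bibitem{Sano} T.~Sano, \emph{A Bar-Natan homotopy type}, arXiv:2102.07529.

\end{thebibliography}

\end{document}
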